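# Spin-orbit-induced clusters of every size in a one-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the threshold anomalies of a one-dimensional Fermi gas with Raman-induced spin-orbit coupling from two atoms to any number $N$. The atoms have equal masses and only an $s$-wave contact attraction. In the double-minimum regime, the ratio of the $N$-body to the two-body binding energy tends to $\lfloor N/2\rfloor$ as the dimer becomes shallow. In the single-minimum regime, the ratio is asymptotically at least $(N^3-N)/6$, the value for attractive bosons. This bound becomes an equality near the boundary between the two regimes, where clusters of every size can therefore be made stable against all breakup channels. The proof rests on an exact sum-of-squares identity for fermions with quartic dispersion. We also give an explicit range of couplings with a stable trimer, which includes arbitrarily weak attraction at the boundary itself.

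---

The behavior of two particles at a scattering threshold often decides whether many particles can bind. In one dimension (1D), any contact attraction binds $N$ bosons, with a binding energy $(N^3-N)/6$ times that of the pair [1]. Spin-1/2 fermions of equal mass form pairs and nothing larger [2]. Larger fermionic clusters need an added ingredient, such as a mass imbalance [3] or a direct odd-wave force between identical atoms. At zero range, the odd-wave problem maps onto bosons [4]. With a finite effective range it is not integrable, and a numerical three-body study found a logarithmically slow approach to the bosonic energy [5].

Raman dressing offers another route. It produces effective higher partial waves from $s$-wave collisions [6], and it has been used to give Fermi gases equal Rashba and Dresselhaus spin-orbit coupling (SOC) [7]. For two such atoms in 1D, Wang and Greene [8] found total transmission at the lowest threshold in the single-minimum (SM) regime, and partial reflection in the double-minimum (DM) regime. They suggested that the two regimes could realize different 1D models. Wang, Guan, and Blume [9] derived the two-body threshold laws and treated wave guides and finite-range forces. Threshold limits for general power-law dispersions were classified in Ref. [10]. Three-body states with SOC have been studied in three dimensions, for heavy-light mixtures and for bosons [11].

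This paper identifies the models that govern the two regimes at every particle number. Weakly bound atoms in the DM regime obey the Gaudin–Yang model. Near a threshold resonance in the SM regime, the same atoms bind like bosons.

Consider $N$ atoms with the Hamiltonian of Ref. [8] at zero detuning. With SOC strength $\lambda$ and units $\hbar=2m=2\lambda=1$,

$$
H=\sum_{j}\left(p_j^2+p_j\sigma_{jx}+h\sigma_{jz}\right)-G\sum_{i<j}\delta(x_i-x_j). \tag{1}
$$

Here $G=-g_{\rm 1D}>0$ is measured in units of $\hbar^2\lambda/m$, and $h=\Omega/2\Omega_c$, where $\Omega$ is the Raman coupling and $\Omega_c=2\hbar\lambda^2/m$. The lower band has its minimum at $E_{\min}=-\frac14-h^2$ in the DM regime, $0<h<\frac12$, and at $E_{\min}=-h$ for $h\ge\frac12$. In the latter case we define

$$
\kappa=\sqrt{2h-1},\qquad G_c=\frac{4\kappa(\kappa+\sqrt h)}{\kappa+2\sqrt h}. \tag{2}
$$

Let $B_N=NE_{\min}-\inf\operatorname{spec}H$ be the binding energy, with all total momenta allowed. Separating the atoms into two distant groups gives $B_N\ge B_n+B_{N-n}$. We call the $N$-atom cluster *stable* if this inequality is strict for every $0<n<N$. This is the usual criterion for a bound state of the relative motion.

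Our main results hold for every fixed $N\ge2$:

$$
\lim_{G\downarrow0}\frac{B_N}{B_2}=\Big\lfloor\frac N2\Big\rfloor\qquad (0<h<\tfrac12), \tag{3}
$$

$$
\liminf_{G\downarrow G_c}\frac{B_N}{B_2}\ge\frac{N^3-N}{6}\qquad (h>\tfrac12), \tag{4}
$$

$$
\lim_{\varepsilon\downarrow0}\ \lim_{\kappa\downarrow0}\ \frac{B_N}{B_2}\bigg|_{G=(1+\varepsilon)G_c}=\frac{N^3-N}{6}. \tag{5}
$$

Equation (4) implies a stable trimer just above $G_c$ throughout the SM regime. In Eq. (5), the function $N^3-N$ exceeds the sum of its values at $n$ and $N-n$ by $3nN(N-n)>0$. Also, $B_N$ is continuous in the parameters. **Hence, for every $N_0$, there is a nonempty open set of $(\Omega,g_{\rm 1D})$ on which all clusters with $2\le N\le N_0$ are stable.** We also prove the nonasymptotic statement

$$
B_3>B_2\qquad\text{for } h\ge\tfrac12,\quad G_c<G\le\tfrac54. \tag{6}
$$

Below, $C$ denotes positive constants that may depend on $N$, and on $h$ when $h$ is held fixed.

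We begin with two atoms of total momentum $K$ and relative momentum $k$, for $h\ge\frac12$. The singlet couples only to the triplet state with $S_x=0$, with matrix element $2k$. The triplets feel the field $KS_x+2hS_z$. Eliminating them shows that the singlet element of the free resolvent $(H_0-E)^{-1}$ is $1/\Delta_K(k)$, where

$$
\Delta_K=z-\frac{4k^2}{z}\left(1+\frac{4h^2}{z^2-K^2-4h^2}\right),\qquad z=2k^2+\frac{K^2}{2}-E. \tag{7}
$$

A dimer satisfies $G\int dk/(2\pi\Delta_K)=1$. For $E<-2h$ we have $z>1$, so both $z$ and $z^2-K^2$ increase with $K^2$. Thus $\Delta_K\ge\Delta_0>0$, and the lowest dimer has $K=0$.

Write $z=2(k^2+\kappa_0^2)$ and $z^2-4h^2-4k^2=4(k^2+\kappa_+^2)(k^2+\kappa_-^2)$ at $K=0$. Then

$$
\frac1{\Delta_0}=\frac{1}{2(k^2+\kappa_0^2)}\left[1+\frac{k^2}{(k^2+\kappa_+^2)(k^2+\kappa_-^2)}\right],
$$

and integration by residues gives

$$
\mathcal G(E)\equiv\int\frac{dk}{2\pi\Delta_0}=\frac1{4\kappa_0}+\frac1{4sW},\qquad W=\kappa_0^2+\kappa_0s+y. \tag{8}
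$$

Here $\kappa_0^2=-E/2$, $y=\kappa_+\kappa_-=\frac12\sqrt{E^2-4h^2}$, and $s^2=(\kappa_++\kappa_-)^2=2y-E-1$. For $h>\frac12$ and $E=-2h-B$, Eq. (8) reads $\mathcal G=G_c^{-1}-\sqrt{B/h}\,/4\kappa^3+O(B)$. A dimer therefore exists exactly when $G>G_c$, and

$$
B_2\simeq\frac{16h\kappa^6}{G_c^4}(G-G_c)^2\qquad(G\downarrow G_c). \tag{9}
$$

At $h=\frac12$ one finds instead $\mathcal G\simeq\frac12(2B)^{-1/4}$ and $B_2\simeq G^4/32$.

With one open channel, the reflection probability is $(\operatorname{Im}\mathcal G)^2/|\mathcal G-1/G|^2$. At the SM threshold it vanishes, as in Ref. [8], except at $G=G_c$, where it equals one. At $h=\frac12$ its threshold value is $\frac12$. For $h=1$, Eq. (2) gives $G_c=8/3$, matching the value 2.7 at which Ref. [8] reports a second resonance. These two-body facts, for which see also Refs. [9, 10], are the input to the $N$-body problem.

We next reduce Eq. (1) at small $G$ to the bottom of the lower band. The band energies are $\xi_\pm=k^2\pm\sqrt{k^2+h^2}-E_{\min}$. The contact term involves the singlet overlap $v$ of two band spinors, with $|v|\le1$. For two atoms in the lower band,

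$$
v=\tfrac1{\sqrt2}\sin\tfrac12(\theta_2-\theta_1),\qquad \tan\theta_j=k_j/h .
$$

Call an atom *slow* if it lies in the lower band within $\Lambda=G^{1/3}$ of a minimum. Write $v=v_0+v_1$, where $v_0$ is the leading form of $v$ for two slow atoms and is zero otherwise. The contact amplitude of a pair splits accordingly as $A_0+A_1$. The Cauchy–Schwarz inequality gives

$$
\|A_1\|^2\le\eta\,\langle\xi_1+\xi_2\rangle,\qquad \eta=\sup_K\sum_{\rm bands}\int\frac{dk}{2\pi}\frac{|v_1|^2}{\xi_1+\xi_2}. \tag{10}
$$

We need $\eta\le C/\Lambda$ in two cases.

In the DM regime, $\xi_\pm=(\sqrt{k^2+h^2}\pm\frac12)^2$. At distance $q$ from either minimum, $\xi_-=Zq^2[1+O(q)]$ with $Z=1-4h^2$. We have $v_0=\pm\sqrt{Z/2}$ for opposite minima and $v_0=0$ for the same minimum. For two slow atoms $v_1=O(|q_1|+|q_2|)$, so the integrand of $\eta$ is bounded. Otherwise it is at most $1/\xi$ of an atom that is not slow, which integrates to $O(1/\Lambda)$.

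Near the boundary, with $0\le\kappa\le CG$, we have

$$
\xi_-=\frac{k^2(k^2+\kappa^2)}{k^2+h+\sqrt{k^2+h^2}},\qquad \xi_+\ge k^2+1 .
$$

Slow atoms have $\xi_-=(k^4+\kappa^2k^2)[1+O(\Lambda^2)]$ and $v_0=(k_2-k_1)/\sqrt2$. Let $k_*=\max|k_j|$. For two slow atoms $v_1=O(k_*^3+\kappa^2k_*)$, so the integrand is again bounded. For other lower-band pairs it is at most $C/k_*^2$, with $k_*\ge\max(\Lambda,|k|)$. Upper-band terms contribute $O(1)$.

Now use $|A_0+A_1|^2\le(1+\Lambda)|A_0|^2+(1+\Lambda^{-1})|A_1|^2$. Since $G\eta/\Lambda=O(\Lambda)$, both cases give

$$
H-NE_{\min}\ge(1-C\Lambda)\,T_{\rm slow}-(1+\Lambda)\,G\sum_{i<j}A_{0,ij}^\dagger A_{0,ij}, \tag{11}
$$

where $T_{\rm slow}$ is the leading kinetic energy of the slow atoms. The right side preserves the set of slow atoms. On each such sector it is a restriction of an effective model with at most $N$ particles, so it is bounded below by the $N$-particle energy of that model.

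For the opposite bound, take any effective wave function of compact momentum support, scale its momenta by $G$, and place it in the lower band. Its energy under Eq. (1) agrees with the effective energy to leading order. The effective ground-state energies are concave, hence continuous, in their couplings. The two bounds therefore match as $G\to0$.

In the DM regime the two minima act as a spin, and the effective Hamiltonian is $Z[\sum q_j^2-G\sum\delta(x_i-x_j)]$. This is the Gaudin–Yang model, whose binding energy on the line is that of $\lfloor N/2\rfloor$ separate dimers, $Z\lfloor N/2\rfloor G^2/8$ [2]. This proves Eq. (3).

Near the boundary, set $G=(1+\varepsilon)G_c$ and note that $G_c/2\kappa\to1$. Measure momenta in units of $\kappa$ and energies in units of $\kappa^4$. The effective model then describes spinless fermions with energy $Q-4\varepsilon\mathcal C$, where

$$
Q=\sum_j\left(\|\partial_j\Psi\|^2+\|\partial_j^2\Psi\|^2\right)-4\mathcal C,\qquad
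\mathcal C=\sum_{j<l}\|\Gamma_{jl}\|^2, \tag{12}
$$

and $\Gamma_{jl}=\partial_j\Psi|_{x_l=x_j}$. If $b_N(\varepsilon)$ is its binding energy, then $B_N/\kappa^4\to b_N(\varepsilon)$. Equation (5) will follow from

$$
b_N(\varepsilon)=\tfrac13(N^3-N)\,\varepsilon^2\,[1+o(1)]\qquad(\varepsilon\downarrow0). \tag{13}
$$

The main obstacle to Eq. (13) is that three or more atoms might bind at short distances before the dimer appears. We exclude this by writing $Q$ as a sum of squares. Squares of this type, with cubic fermion operators, are familiar from bounds on two-body density matrices [12]. The new ingredient is the kernel

$$
M(a,b)=\frac1{1+a^2-ab+b^2}=\int_0^\infty\!dt\,e^{-t}\sum_{l\ge0}\frac{t^l}{l!}\,a^le^{-ta^2}\,b^le^{-tb^2}. \tag{14}
$$

The second form shows that $M$ is positive definite. Hence $M(a,b)=\sum_{n\ge0}f_n(a)f_n(b)$ with real functions $f_n$. Since $M(0,0)=1$, the expansion can be chosen to start with $f_0(a)=M(a,0)=1/(1+a^2)$.

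Let $\psi(x)$ be the fermion field, with modes $c_k$, and put $P=\psi\,\partial_x\psi$. Then $\int dx\,\|P\Psi\|^2=2\mathcal C$. Define

$$
\alpha_n(x)=\int\frac{dk}{2\pi}e^{ikx}\,ik(1+k^2)f_n(k)\,c_k,\qquad
\beta_n(x)=\int\frac{dk}{2\pi}e^{ikx}f_n(-k)\,c_k .
$$

Because $M(k,k)=1/(1+k^2)$, the operator $\sum_n\int dx\,\alpha_n^\dagger\alpha_n$ is the kinetic energy in Eq. (12), and $\sum_n\{\beta_n,\beta_n^\dagger\}=\frac12$. Moreover,

$$
\left[a(1+a^2)-q(1+q^2)\right]M(a,-q)=a-q .
$$

Antisymmetrizing the coefficient of $c_qc_a$ therefore gives $\sum_n\beta_n\alpha_n=P$. These three relations yield, for every $N$,

$$
Q=\sum_n\int dx\left(\|(\alpha_n-2\beta_n^\dagger P)\Psi\|^2+4\|\beta_nP\Psi\|^2\right). \tag{15}
$$

Indeed, the cross terms contribute $-4\|P\Psi\|^2$ and the anticommutator contributes $+2\|P\Psi\|^2$. The sums converge absolutely for wave functions of compact momentum support, and the inequalities drawn from Eq. (15) extend to all finite-energy states by continuity.

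Thus $Q\ge0$, and no cluster of the effective model is bound for $\varepsilon\le0$. By Eq. (11), the original model has $B_N=0$ at any fixed ratio $G/G_c<1$ once $\kappa$ is small enough.

Two parts of Eq. (15) give further information. With $e_{jl}=e^{-|x_j-x_l|}$, the first square at $n=0$ gives

$$
Q\ge\sum_j\|D_j\Psi\|^2,\qquad D_j\Psi=\partial_j\Psi-\sum_{l\ne j}e_{jl}\Gamma_{jl}. \tag{16}
$$

Write $\Gamma=\Gamma_{12}(x_1;x_3,\dots,x_N)$. For $N\ge3$, the second squares give

$$
CQ\ge\int dx_1dx_4\cdots dx_N\;X[\Gamma(x_1;x_1+\cdot\,,x_4,\dots)], \tag{17}
$$

where $X[u]=\iint M(q,q')\,\hat u^*(q)\hat u(q')\,dq\,dq'$. The form $X$ is bounded on $L^2$ because $M$ is square integrable. By Eq. (14) and the completeness of the Hermite functions, $X[u]=0$ only if $u=0$.

We use these inequalities to show that a close pair has the zero-energy shape $F(r)=\operatorname{sgn}(r)(1-e^{-|r|})$, whatever the other atoms do. Call a nonnegative functional of $\Psi$ *negligible* if, for every $\nu>0$, it is bounded by $\nu\|\Gamma\|^2+C_\nu Q$. With $r=x_1-x_2$, the claim is that

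$$
\int e_{12}\,\big|\Psi-F(r)\Gamma(x_1)\big|^2\quad\text{is negligible}. \tag{18}
$$

Spectator coordinates are suppressed and always integrated over. The proof has four steps.

First, let $K$ be the momentum of the pair and $q$ that of atom 3, which is omitted if $N=2$. We have $\int dk\,k^2/(k^2+k^4+K^4+q^4)\le C/(1+|K|+|q|)$. The Cauchy–Schwarz inequality then bounds $\Gamma$ by the kinetic energy $Q+4\mathcal C$:

$$
\int(1+|K|+|q|)\,|\hat\Gamma|^2\le C\left(Q+\|\Gamma\|^2\right). \tag{19}
$$

Second, triple encounters are negligible. Put $\rho(x)=e^{-|x|/2}$. For every $\nu>0$ there is a $C_\nu$ such that

$$
\int\rho|u|^2\le\nu\|u\|_{H^{1/2}}^2+C_\nu X[u].
$$

Otherwise there would be a sequence, bounded in $H^{1/2}$, with $\int\rho|u|^2=1$ and $X[u]\to0$. A weak limit point would have $X=0$ and so would vanish. This is impossible because $\int\rho|u|^2$ is a compact form on $H^{1/2}$. Together with Eqs. (17) and (19), the inequality shows that $\int\rho(x_1-x_3)|\Gamma|^2$ is negligible. By Eq. (16), so is $\int\rho(r)|U|^2$, where

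$$
U\equiv\partial_1\Psi-e_{12}\Gamma(x_1)=D_1\Psi+\sum_{l\ge3}e_{1l}\Gamma_{1l}.
$$

Third, $\Psi$ vanishes at $r=0$, so integration in $x_1$ gives

$$
\Psi=\int_0^r e^{-|t|}\,\Gamma(x_2+t)\,dt+Y,\qquad Y=\int_0^rU(x_2+t,x_2)\,dt. \tag{20}
$$

The Cauchy–Schwarz inequality gives $\int e_{12}|Y|^2\le C\int\rho|U|^2$, which is negligible.

Fourth, $\Gamma$ varies slowly. Add Eq. (20) to the same equation with $x_1$ and $x_2$ exchanged. The left sides cancel, so $\int\omega(K)|\hat\Gamma|^2$ is negligible, where

$$
\omega(K)=\int dr\,e^{-|r|}\left|\int_0^r\left(e^{-|t|}-e^{-|r-t|}\right)e^{iKt}dt\right|^2 .
$$

The function $\omega$ is continuous. It is positive for $K\ne0$, because the inner integral is $-iKr^3/6+O(r^4)$ as $r\downarrow0$.

Now split $\int\min(1,K^2)|\hat\Gamma|^2$ at $|K|=1/R$ and $|K|=R$, with $R$ large. The inner part is at most $R^{-2}\|\Gamma\|^2$. The middle part is controlled by $\omega$. The outer part is at most $C(Q+\|\Gamma\|^2)/R$ by Eq. (19). The whole integral is therefore negligible. Replacing $\Gamma(x_2+t)$ by $\Gamma(x_1)$ in Eq. (20) changes it by a term whose squared norm, with weight $e_{12}$, is bounded by a constant times this integral. This proves Eq. (18).

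The upper bound on $b_N$ now follows by completing one more square, modeled on McGuire's bosonic state [1]. Let $\|\Psi\|=1$ and $w_j=\sum_{l\ne j}\operatorname{sgn}(x_j-x_l)$, so that $\sum_jw_j^2=(N^3-N)/3$. We have $\operatorname{Re}\langle\partial_j\Psi,w_j\Psi\rangle=0$, since $\Psi$ vanishes wherever $w_j$ jumps. Expanding $\sum_j\|D_j\Psi+tw_j\Psi\|^2\ge0$ for $t>0$ and using Eq. (16) gives

$$
Q\ge2tN(N-1)\operatorname{Re}\langle e_{12}\Gamma,w_1\Psi\rangle-\tfrac13(N^3-N)t^2 .
$$

Since $F$ is odd, $\int dx_2\,e_{12}w_1F=\int dr\,e^{-|r|}|F|=1$. By Eq. (18), the real part above is therefore at least $(1-\nu)\|\Gamma\|^2-C_\nu Q$. Hence

$$
(1+C_\nu t)\,Q\ge4t(1-\nu)\,\mathcal C-\tfrac13(N^3-N)t^2. \tag{21}
$$

For small $\varepsilon$, choose $t$ so that $t(1-\nu)/(1+C_\nu t)=\varepsilon$. Then $Q-4\varepsilon\mathcal C\ge-\frac13(N^3-N)t^2$. Letting $\varepsilon\to0$ and then $\nu\to0$ gives the upper bound in Eq. (13).

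The matching lower bound, and Eq. (4), come from one family of trial states. We use McGuire's result [1] that, over normalized symmetric functions,

$$
\inf_\Phi\Big[\tau\!\int|\nabla\Phi|^2-2c\sum_{j<l}\int_{x_j=x_l}\!|\Phi|^2\Big]=-\frac{c^2(N^3-N)}{12\,\tau}. \tag{22}
$$

Subspaces of codimension two have zero $H^1$ capacity. We may therefore take $\Phi$ real, smooth and compactly supported, with at most one pair closer than some distance $2d$ anywhere on its support. Put $\Phi_\varepsilon(x)=\varepsilon^{N/2}\Phi(\varepsilon x)$.

The function $F$ solves the zero-energy pair equation of $Q$, because $F'-F'''=2\delta(r)$ and $F'(0)=1$. Deform it smoothly on $d/\varepsilon<|r|<2d/\varepsilon$ so that it equals $\operatorname{sgn}r$ beyond. This change is exponentially small in $1/\varepsilon$. On the support of $\Phi_\varepsilon$, define $J$ as $\mathcal A=\prod_{j<l}\operatorname{sgn}(x_j-x_l)$, with the factor of the close pair, if there is one, replaced by the deformed $F$. Then $J$ is antisymmetric and solves the $N$-body zero-energy equation there, up to exponentially small terms.

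The product rule gives

$$
Q[\Phi_\varepsilon J]=Q(\Phi_\varepsilon^2J,J)+\sum_j\int\Big[(\partial_j\Phi_\varepsilon)^2\big(J^2-2J\partial_j^2J\big)+\big(2\partial_j\Phi_\varepsilon\,\partial_jJ+J\partial_j^2\Phi_\varepsilon\big)^2\Big].
$$

The first term is exponentially small. Derivatives of $J$ are concentrated within a distance $O(1)$ of a collision, which is a fraction $O(\varepsilon)$ of the volume. Thus $Q=\varepsilon^2\int|\nabla\Phi|^2+O(\varepsilon^3)$ and the squared norm is $1+O(\varepsilon)$, while $\mathcal C=\varepsilon\sum\int_{x_j=x_l}\Phi^2$. Equation (22) with $\tau=1$ and $c=2$ completes the proof of Eq. (13), and hence of Eq. (5).

For Eq. (4) we return to the full Hamiltonian at fixed $h>\frac12$ and set $\varepsilon=G-G_c$. The pair solution $\varphi$ at $G=G_c$ and $E=-2h$ has, up to a constant, the Fourier components

$$
\hat\varphi_S=\frac{k^2+2h}{2(k^2+h)(k^2+\kappa^2)},\qquad
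\hat\varphi_{\downarrow\downarrow}=-\frac{\hat\varphi_S}{\sqrt2\,k},\qquad
\hat\varphi_{\uparrow\uparrow}=\frac{k\,\hat\varphi_S}{\sqrt2\,(k^2+2h)},
$$

with a principal value at $k=0$. We normalize $\varphi$ so that it tends, exponentially fast, to $\operatorname{sgn}(r)|{\downarrow\downarrow}\rangle$. Since $\hat\varphi_S(0)=\kappa^{-2}$ and $\int\hat\varphi_S\,dk/2\pi=1/G_c$, this gives $|\varphi(0)|^2=8\kappa^4/G_c^2$.

Build $J$ from $\varphi$ as before, with all other spins down. Take $\Psi=\Phi_\varepsilon J+\chi$, where

$$
\chi=\frac{i}{2h}\,\zeta\mathcal A\sum_j(\partial_j\Phi_\varepsilon)\,\sigma_j^+|{\downarrow\cdots\downarrow}\rangle .
$$

Here $\sigma^+$ turns $\downarrow$ into $\uparrow$. The factor $\zeta$ is a smooth symmetric cutoff that vanishes if any separation is below 1 and equals one if all exceed 2.

At $G=G_c$, the form of $H+Nh$ has three contributions, each a multiple of $\varepsilon^2\int|\nabla\Phi|^2$ up to $O(\varepsilon^3)$. The state $\Phi_\varepsilon J$ gives the multiple $1$, by the same product rule. The state $\chi$ gives $1/2h$, because a flipped spin costs $2h$. The cross term equals $2\operatorname{Re}\langle\chi,[H,\Phi_\varepsilon]J\rangle$ up to exponentially small errors, and the part $-i\sum_j(\partial_j\Phi_\varepsilon)\sigma_{jx}$ of the commutator gives $-1/h$.

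The total is $\tau=1-1/2h=\kappa^2/2h$. The excess attraction $G-G_c$ supplies the contact term of Eq. (22), with $2c=8\kappa^4/G_c^2$. Therefore

$$
\liminf_{\varepsilon\downarrow0}\frac{B_N}{\varepsilon^2}\ge\frac{16h\kappa^6}{G_c^4}\cdot\frac{N^3-N}{6}.
$$

Dividing by Eq. (9) proves Eq. (4).

It remains to prove Eq. (6), which requires no limit in the couplings. Let $E=-2h-B_2$ be the energy of the lowest dimer. Choose a normalized envelope $a_L(x)=L^{-1/2}a(x/L)$ with $\hat a$ smooth and compactly supported. Let $\Psi_2$ be the packet of exact dimer states with this center-of-mass envelope, and let $c^\dagger$ create a spin-down atom in the orbital $a_L$.

Put $H'=H+h\hat N+B_2$. The dimer energy is smooth and even in $K$, so $\|H'\Psi_2\|=O(L^{-2})$. It follows that

$$
\langle\Psi_2|cH'c^\dagger|\Psi_2\rangle=\langle\{c,[H',c^\dagger]\}\rangle+\langle c^\dagger H'c\rangle+O(L^{-2}).
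$$

Let $I=\int|a|^4$. To leading order the first term is $-GN_\uparrow I/L$, where $N_\uparrow$ is the mean number of up spins in the dimer.

For the second term, the normalized dimer at $K=k=0$ is a pure singlet with squared amplitude $1/(E^2\partial_E\mathcal G)$. Hence $c\Psi_2$ has squared norm $I/(LE^2\partial_E\mathcal G)$. It describes a spin-up atom nearly at rest, on which $H'=2h+B_2=|E|$.

Finally, the Hellmann–Feynman theorem gives $N_\uparrow=1+\frac12\,dE/dh=\hat\partial\mathcal G/\partial_E\mathcal G$, with $\hat\partial=\partial_E-\frac12\partial_h$. Using $G=1/\mathcal G$, we obtain

$$
\langle\Psi_2|cH'c^\dagger|\Psi_2\rangle=\frac{I}{L\,\partial_E\mathcal G}\left[\frac1{|E|}-\frac{\hat\partial\mathcal G}{\mathcal G}\right]+o(L^{-1}). \tag{23}
$$

Thus $B_3>B_2$ whenever $|E|\,\hat\partial\mathcal G>\mathcal G$.

The quantities in Eq. (8) satisfy

$$
\hat\partial\ln\kappa_0=-\frac1{2|E|},\qquad
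\hat\partial\ln y=-\frac1{|E|+2h},\qquad
\hat\partial\ln s\le-\frac1{2s^2},
$$

so $\hat\partial\ln W\le-1/(2|E|)$. Therefore $|E|\,\hat\partial\mathcal G\ge\mathcal G/2+|E|/(8s^3W)$, and a sufficient condition for a trimer is

$$
\frac{|E|}{s^2}>1+s\left(\kappa_0+s+\frac y{\kappa_0}\right). \tag{24}
$$

We always have $1\le|E|\le1+s^2$ and $2y\le s^2$. If $s^2\le\frac25$, the left side of Eq. (24) is at least $2.5$ and the right side is below $2.2$. If $s^2>\frac25$, then $\kappa_0\ge1/\sqrt2$ and Eq. (8) give $\mathcal G<0.78$, which forces $G>\frac54$. This proves Eq. (6).

In a tight wave guide, $G$ can be tuned with a confinement-induced resonance [13], while the Raman intensity selects the regime. Equation (6) contains the coupling $G=1$ used in Ref. [8], for example at $\Omega=1.15\,\Omega_c$, where $G_c\approx0.93$. At $\Omega=\Omega_c$ it contains arbitrarily weak attraction. One Raman-dressed Fermi gas can thus be tuned from Gaudin–Yang pairing to a regime whose binding energies are those of bosonic bright solitons, with no mass imbalance and no bare odd-wave force.

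*Note*: All results concern the strictly 1D Hamiltonian (1). We have not proved equality in Eq. (4) at fixed $\Omega>\Omega_c$; equality is established only in the ordered limit of Eq. (5). The parameter region in which all clusters up to size $N_0$ are shown to be stable depends on $N_0$, and we give no explicit estimate of its size.

---

[1] J. B. McGuire, J. Math. Phys. **5**, 622 (1964).

[2] M. Gaudin, Phys. Lett. A **24**, 55 (1967); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967); Phys. Rev. **168**, 1920 (1968).

[3] O. I. Kartavtsev, A. V. Malykh, and S. A. Sofianos, JETP **108**, 365 (2009); A. Tononi, J. Givois, and D. S. Petrov, arXiv:2205.01018; J. Givois, A. Tononi, and D. S. Petrov, arXiv:2207.04742.

[4] T. Cheon and T. Shigehara, Phys. Rev. Lett. **82**, 2536 (1999).

[5] T. Kristensen and L. Pricoupenko, arXiv:1506.04169.

[6] R. A. Williams *et al.*, Science **335**, 314 (2012).

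[7] P. Wang *et al.*, Phys. Rev. Lett. **109**, 095301 (2012); L. W. Cheuk *et al.*, Phys. Rev. Lett. **109**, 095302 (2012).

[8] S.-J. Wang and C. H. Greene, arXiv:1610.00190.

[9] S.-J. Wang, Q. Guan, and D. Blume, arXiv:1807.05564.

[10] Y. Wang, M. J. Gullans, X. Na, S. Whitsitt, and A. V. Gorshkov, arXiv:2103.09830; Y. Wang, X. Na, M. J. Gullans, S. Yelin, and A. V. Gorshkov, arXiv:2509.01782.

[11] Z.-Y. Shi, X. Cui, and H. Zhai, arXiv:1309.1925; Q. Guan and D. Blume, arXiv:1807.07653.

[12] M. R. Christiansen, arXiv:2505.21167, extending the bound of C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).

[13] M. Olshanii, Phys. Rev. Lett. **81**, 938 (1998); R. Zhang and W. Zhang, Phys. Rev. A **88**, 053605 (2013).
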